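# Learning and Testing Pauli Channels Under Ancilla Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many uses of an unknown $n$-qubit Pauli channel are needed to characterize it on a device with $k\le n$ ancilla qubits. Protocols may be adaptive and may keep all their qubits coherent throughout. We show that learning in diamond norm takes $\Theta(2^{3n-k}/\varepsilon^2)$ uses. For $k=0$ this closes the gap left by Fawzi, Oufkir and Stilck França, whose adaptive lower bound was $\Omega(2^{2n}/\varepsilon^2)$, or $\Omega(2^{2.5n}/\varepsilon^2)$ for exponentially small $\varepsilon$. We also obtain tight bounds for weak noise, for sparse noise outside a narrow window of sparsities, for testing whether the channel is completely depolarizing, and for estimating its eigenvalues. The upper bounds use random hashing. The main lower bound simulates the channel with maps that are $2^k$-positive but not completely positive.

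## 1 Introduction

Pauli channels are the standard model of noise in quantum processors, and randomized compiling brings general noise into this form [24]. Such a channel is a probability distribution over $4^n$ errors. With $n$ clean ancilla qubits one can sample this distribution directly, so characterizing the noise becomes a classical problem. A device under test rarely has that many clean qubits. It can, however, choose its experiments adaptively, reuse the channel coherently, measure mid-circuit and correct errors. We ask how far these abilities can make up for missing ancillas. For the basic learning and testing tasks, we find that they save at most a constant factor.

### 1.1 Notation and problem set-up

Fix $n\ge1$ and $0\le k\le n$, and put
$$d=2^n,\qquad D=4^n,\qquad K=2^k,\qquad M=dK=2^{n+k}.$$
Index the Hermitian Pauli matrices $P_x$ by $G=\mathbb F_2^{2n}$. Then $P_xP_y=(-1)^{[x,y]}P_yP_x$, where $[\cdot,\cdot]$ is the symplectic form. We write $\delta_x$ for a point mass and $u$ for the uniform distribution on $G$. All implied constants are absolute.

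**Pauli channels.** For $f:G\to\mathbb R$ let $\Lambda_f(\rho)=\sum_xf(x)P_x\rho P_x$. If $p$ is a distribution, $\Lambda_p$ is a Pauli channel. Its *eigenvalues* are $\lambda_p(a)=\sum_xp(x)(-1)^{[a,x]}$. The completely depolarizing channel is $\Lambda_u(\rho)=\operatorname{tr}(\rho)I/d$. Since $\frac12\|\Lambda_p-\Lambda_q\|_\diamond=\frac12\|p-q\|_1=:d_{\rm TV}(p,q)$ (see [11]), we measure error in total variation.

**Ancilla constraints.** A protocol holds a system register $\mathbb C^d$, an ancilla register $\mathbb C^K$ and an unlimited classical record. Starting from a fixed state, it alternates between two kinds of steps.

- It applies any finite-outcome quantum instrument to $\mathbb C^d\otimes\mathbb C^K$, chosen according to the record, and appends the outcome to the record.
- It makes a *query*, which applies $\Lambda_p\otimes\mathrm{id}_K$.

After $N$ queries and a last instrument, it outputs a function of the record. The registers need never be reset.

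**Learning.** For $4\le s\le D$ and $0<\eta\le1$, let
$$\mathcal P(s,\eta)=\{p:\ |\operatorname{supp}(p)\setminus\{0\}|\le s,\ \ p(0)\ge1-\eta\}.$$
Thus $\mathcal P(D,1)$ contains every distribution. Let $Q_{\rm learn}(\varepsilon,s,\eta)$ be the least $N$ for which some protocol, on every $p\in\mathcal P(s,\eta)$, outputs $\hat p\in\mathbb R^G$ with $d_{\rm TV}(\hat p,p)\le\varepsilon$ with probability at least $0.9$. Rounding $\hat p$ to a nearest distribution at most doubles the error.

**Testing and eigenvalue estimation.** Let $Q_{\rm test}(\varepsilon)$ be the least $N$ that distinguishes $p=u$ from $d_{\rm TV}(p,u)\ge\varepsilon$ with probability at least $0.9$. Let $Q_{\rm eig}(\varepsilon)$ be the least $N$ that produces a vector $\hat\lambda$ with $\Pr(|\hat\lambda(a)-\lambda_p(a)|\le\varepsilon)\ge0.9$ for every $p$ and every $a$.

### 1.2 Previous results and our contribution

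Without ancillas, the protocol of Flammia and Wallman [13] learns a Pauli channel from $\tilde O(2^{3n}/\varepsilon^2)$ measurements. Fawzi, Oufkir and Stilck França [11] proved a matching lower bound for non-adaptive strategies. For adaptive strategies they obtained only
$$\Omega(2^{2n}/\varepsilon^2)\ \text{ in general},\qquad \Omega(2^{2.5n}/\varepsilon^2)\ \text{ for }\varepsilon=O(2^{-n}).\tag{1}$$
The second bound assumes a measurement after every query. The first is already the cost with unlimited ancillas. Our main result closes this gap, in a stronger model and for every $k$.

**Theorem 1 (Bounds for learning).** *For $0<\varepsilon\le\eta/40$,*
$$Q_{\rm learn}(\varepsilon,D,\eta)=\Theta\left(\frac{\eta\,2^{3n-k}}{\varepsilon^2}\right).$$
*The upper bound is attained by a non-adaptive Clifford protocol that measures after every query.*

The case $k=0$, $\eta=1$ is the problem of [11]. Each ancilla qubit halves the cost. The theorem also covers weak noise, where the system stays coherent over many queries and error correction might have been expected to help.

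**Theorem 2 (Bounds for sparse learning).** *For $0<\varepsilon\le\eta/40$, let*
$$U=\frac{\eta s}{\varepsilon^2}+\frac{s\ln(eD/s)}{\varepsilon\ln\left(1+\frac{\varepsilon M}{\eta s}\right)}.$$
*Then $Q_{\rm learn}(\varepsilon,s,\eta)$ is $O(U)$ and $\Omega(U/n)$. There is a constant $C$ such that it is $\Theta(U)$ whenever $s\le M/n^2$ or $s\ge CMn^6$.*

For fixed $c>0$ and $s\le M^{1-c}$, the rate has order $\eta s/\varepsilon^2$, as with unlimited ancillas. For $s\ge CMn^6$ it has order $\eta s^2\ln(eD/s)/(M\varepsilon^2)$. We do not determine the exact order inside the remaining window.

**Theorem 3 (Bounds for testing).** *For $0<\varepsilon\le1/40$, $\ Q_{\rm test}(\varepsilon)=\Theta(2^{(3n-k)/2}/\varepsilon^2)$.*

The endpoint $k=n$ is due to Trinh and Yu [23].

**Theorem 4 (Bounds for eigenvalues).** *For $0<\varepsilon\le1/40$, $\ Q_{\rm eig}(\varepsilon)=\Theta(2^{n-k}/\varepsilon^2)$.*

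The case $k=0$ is known [5, 6]. For general protocols with $k$ ancillas, the best earlier lower bound we know is $\Omega(2^{(n-k)/3})$, by Chen and Gong [5]. If all estimates must be correct simultaneously, our lower bound is within a factor $O(n)$ of the upper bound of [7]. All our theorems count queries. The number of *measurements* can be far smaller [5].

**Organization.** Section 1.3 reviews related work. Section 2 proves Theorems 1 and 2. Sections 3 and 4 prove Theorems 3 and 4. Three calculations are deferred to the appendices.

### 1.3 Related work

Chen, Zhou, Seif and Jiang [7] showed that ancillas give an exponential advantage for eigenvalue estimation, and we use their measurement up to a Clifford rotation. Later work examines ancilla size [16], Fisher information bounds [17], and resources obeying the reduction criterion [15]. Flammia and O'Donnell [12] learn $p$ in $\ell_\infty$ without ancillas. Harper, Yu and Flammia [14] recover sparse noise by hashing it with stabilizer measurements.

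The rates in Theorems 1 and 3 equal those of classical inference over $D$ symbols when each sample is compressed to $n+k$ bits [1, 3]. Those lower bounds do not apply here, because a coherent protocol does not compress its errors one at a time. Our estimator adapts the hashing estimator of Acharya, Kairouz, Liu and Sun [4]. Block-structured hard instances appear in [2], and our testing bound follows the chain-rule strategy of [1].

Writing a family of channels as mixtures of fixed channels is the *classical simulation* method of quantum metrology [9, 19]. With completely positive components, it cannot see the size of the ancilla. Our main observation is that $K$-positive components suffice. The basic examples are the reduction maps used by Terhal and Horodecki [22] to detect Schmidt number.

Tao and Shen [21] recently proved tight bounds for estimating Pauli expectations of *states* with persistent memory. The lower bound in Theorem 4 adapts their backward resolvent method to channels. Theorems 1–3 do not use it.

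## 2 Learning under ancilla constraints

Section 2.1 analyzes a hashing protocol. Section 2.2 develops the simulation argument and proves Theorem 1. Section 2.3 completes Theorem 2.

### 2.1 Upper bounds for learning

Let $W\subset G$ be an isotropic subspace of dimension $n-k$. One query reveals the coset $y+W$ of an error $y\sim p$, as follows. Suppose first that $W$ is generated by the $Z$ operators on the last $n-k$ qubits. Prepare those qubits in $|0\rangle$, and put the other $k$ in Bell pairs with the ancillas. Query, then measure in the same bases. Any other $W$ reduces to this one by Clifford conjugation.

There are $M$ cosets. If $W$ is uniformly random, transitivity of the symplectic group gives, for $x\ne0$,
$$\beta:=\Pr(x\in W)=\frac{D/M-1}{D-1}\le\frac1M,\qquad \pi:=\Pr(x\in W^\perp)=\frac{M-1}{D-1}\ge\frac{M}{2D}.\tag{2}$$

**Algorithm 1 (Hashing with thresholding).**

1. For $i=1,\dots,N$, draw a fresh uniform $W_i$ and observe $y_i+W_i$.
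2. For $x\neq0$, let $\bar\xi(x)$ be the average over $i$ of $\xi_i(x)=\mathbf 1\{x\in y_i+W_i\}-\mathbf 1\{x\in W_i\}$.
3. Let $\tau=\varepsilon/(100s)$. For $x\ne0$, set $\hat p(x)=\bar\xi(x)/(1-\beta)$ if $\bar\xi(x)\ge\tau$, and $\hat p(x)=0$ otherwise.
4. Set $\hat p(0)=1-\sum_{x\ne0}\hat p(x)$.

The subtraction in Step 2 makes error-free rounds contribute zero. The following lemma is proved in Appendix A.

**Lemma 5.** *If $p\in\mathcal P(s,\eta)$ and $N\tau\ln(1+\tau M/(2\eta))\ge2\ln(eD/s)$, then*
$$\mathbb E\,d_{\rm TV}(\hat p,p)\le2\sqrt{\frac{\eta s(1+2s/M)}{N}}+4\tau s.$$

We repeatedly use the elementary inequalities
$$\ln(1+ty)\ge t\ln(1+y)\quad(0\le t\le1),\qquad \frac1y\le\frac1{\ln(1+y)}\le1+\frac1y\qquad(y>0).\tag{3}$$
By (3), taking $N=O(U)$ satisfies the hypothesis of Lemma 5 and makes its bound at most $\varepsilon/10$. Markov's inequality gives $Q_{\rm learn}=O(U)$. Also by (3),
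$$U=O\left(\ln(eD/s)\cdot\frac{\eta s^2}{\varepsilon^2\min\{s,M\}}\right).\tag{4}$$
For $s=D$ this is the upper bound in Theorem 1.

### 2.2 Lower bounds for learning

For real functions $f,g$ on $G$, write $f\succeq g$ if
$$\sum_x(f(x)-g(x))\,|\operatorname{tr}(P_xX)|^2\ge0\quad\text{for all }X\in\mathbb C^{d\times d}\text{ of rank at most }K.$$
This holds whenever $f\ge g$ pointwise. Call $f$ *admissible* if $f\succeq0$ and $\sum_xf(x)=1$. An admissible function may take negative values. Nevertheless, a protocol can be run on it as if it were a distribution.

**Lemma 6 (Simulation).** *Let $f_1,\dots,f_m$ be admissible. Fix a protocol and a moment at which it has made $j$ queries. There are states $\sigma_c$ of the record and registers, indexed by $c\in[m]^j$, with the following property. For every probability vector $\mu$ such that $p=\sum_i\mu_if_i$ is a distribution, the state at that moment under $\Lambda_p$ is $\sum_c\mu^{\otimes j}(c)\,\sigma_c$.*

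The next lemma shows how negative an admissible function can be. Let $G_r\subseteq G$ index the Paulis acting only on the first $r$ qubits, and let $u_r$ be uniform on $G_r$.

**Lemma 7.** *For $x\in G_r$ we have $u_r\succeq\delta_x/\min\{4^r,M\}$. In particular, $u\succeq\delta_x/M$ for all $x\in G$.*

So the uniform distribution, which gives $x$ mass $1/D$, behaves as if it gave $x$ the larger mass $1/M$. This extra mass hides small changes at $x$.

**Lemma 8.** *Let $p=g+\gamma\delta_x$ and $p'=g+\gamma\delta_{x'}$ be distributions. Suppose that $g\succeq w(\delta_x+\delta_{x'})$, where $\gamma,w>0$ and $\gamma+2w<1$. Then $p$ and $p'$ are mixtures of the same three admissible functions. The weights $\mu,\mu'$ depend only on $\gamma$ and $w$, and*
$$\mathrm{KL}(\mu\|\mu')=\gamma\ln(1+\gamma/w).$$
*Consequently, the KL divergence between the final records of any $N$-query protocol under $p$ and $p'$ is at most $N\gamma\ln(1+\gamma/w)$.*

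We apply this in many blocks at once.

**Lemma 9.** *Let $B_1,\dots,B_t\subset G$ be disjoint sets of size $b\ge2$, and let $0<\kappa\le1/2$. Let $q$ be a distribution with $q\succeq\kappa\delta_x$ for all $x\in\bigcup_iB_i$. For $0<\alpha\le1/40$ and $z\in\prod_iB_i$, put*
$$p_z=(1-20\alpha)\,q+\frac{20\alpha}{t}\sum_{i=1}^t\delta_{z_i}.$$
*If an $N$-query protocol learns every $p_z$ to error $\alpha$ with probability at least $0.89$, then*
$$N\ge\frac{t\ln b}{120\,\alpha\ln\left(1+\frac{80\alpha}{\kappa t}\right)}.$$

Finally, we remove the parameter $\eta$.

**Lemma 10.** *If $\mathcal P(s,\eta)$ can be learned to error $\varepsilon$ with $N$ queries and probability $0.9$, then $\mathcal P(s,1)$ can be learned to error $\varepsilon/\eta$ with $\lfloor100\eta N\rfloor$ queries and probability $0.89$.*

Put $\alpha=\varepsilon/\eta$, and choose $r\ge1$ with $4^r\le s<4^{r+1}$. Take $q=u_r$, and split $G_r$ into $t=4^r/2$ pairs. Then every $p_z$ lies in $\mathcal P(s,1)$, and Lemma 7 allows $\kappa=1/\min\{4^r,M\}$. Lemma 9 shows that $\Omega(\kappa t^2/\alpha^2)$ queries are needed. By Lemma 10,
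$$Q_{\rm learn}(\varepsilon,s,\eta)=\Omega\left(\frac{\eta s^2}{\varepsilon^2\min\{s,M\}}\right).\tag{5}$$
For $s=D$ this completes Theorem 1. Together with (4), it gives the bound $\Omega(U/n)$ in Theorem 2. It remains to prove the five lemmas.

*Proof of Lemma 6.* For $\psi,\phi\in\mathbb C^d\otimes\mathbb C^K$, let $X$ be the partial trace of $|\psi\rangle\langle\phi|$ over the ancilla. It is a sum of $K$ matrices of rank at most one, and
$$\langle\phi|(\Lambda_f\otimes\mathrm{id}_K)(|\psi\rangle\langle\psi|)|\phi\rangle=\sum_xf(x)\,|\operatorname{tr}(P_xX)|^2.$$
Hence $\Lambda_f\otimes\mathrm{id}_K$ is positive and trace preserving when $f$ is admissible.

A state of the protocol is a family of positive semidefinite operators on $\mathbb C^d\otimes\mathbb C^K$, one for each record, with total trace one. A query acts on each member separately. So replacing the $\ell$th query by $\Lambda_{f_{c_\ell}}\otimes\mathrm{id}_K$, for every $\ell\le j$, produces a valid state $\sigma_c$. The result is linear in each query, and expanding gives the claim. ∎

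*Proof of Lemma 7.* Let $X'$ be the partial trace of $X$ over the last $n-r$ qubits. Its rank is at most $R=\min\{2^r,2^{n-r}K\}$. For $x\in G_r$, the number $\operatorname{tr}(P_xX)$ is the trace of $X'$ against an $r$-qubit Pauli. Therefore
$$|\operatorname{tr}(P_xX)|^2\le\|X'\|_1^2\le R\|X'\|_F^2=2^rR\sum_yu_r(y)\,|\operatorname{tr}(P_yX)|^2,$$
where the last step is Parseval's identity. Finally, $2^rR=\min\{4^r,M\}$. ∎

*Proof of Lemma 8.* Use the admissible functions $\delta_x$, $\delta_{x'}$ and $(g-w\delta_x-w\delta_{x'})/(1-\gamma-2w)$. The weights are
$$\mu=(w+\gamma,\ w,\ 1-\gamma-2w),\qquad\mu'=(w,\ w+\gamma,\ 1-\gamma-2w),$$
and these have the stated divergence. By Lemma 6, the two laws of the record are the images of $\mu^{\otimes N}$ and $\mu'^{\otimes N}$ under one Markov kernel. Data processing finishes the proof. ∎

*Proof of Lemma 9.* Let $\gamma=20\alpha/t$, so that $d_{\rm TV}(p_z,p_{z'})=\gamma\, d_{\rm Ham}(z,z')$. Draw $z$ uniformly, and let $p_{\hat z}$ be a member of the family closest to $\hat p$. When the protocol succeeds, $d_{\rm Ham}(z,\hat z)\le2\alpha/\gamma=t/10$. Hence $\mathbb E\,d_{\rm Ham}(z,\hat z)\le t/4$.

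We can thus fix an index $i$ and all coordinates except $z_i$ so that $\Pr(\hat z_i\ne z_i)\le1/4$. Let $H$ be the final record and $h_2$ the binary entropy in nats. Fano's inequality gives
$$I(z_i;H)\ge\ln b-h_2(1/4)-\tfrac14\ln(b-1)\ge\tfrac16\ln b.$$
By convexity, $I(z_i;H)$ is at most the largest KL divergence between the records for two values $x,x'$ of $z_i$. The two distributions have the form in Lemma 8, with
$$g\succeq q/2\succeq(\kappa/4)(\delta_x+\delta_{x'}).$$
Taking $w=\kappa/4$ gives $\frac16\ln b\le N\gamma\ln(1+4\gamma/\kappa)$. ∎

*Proof of Lemma 10.* For $p\in\mathcal P(s,1)$, the distribution $(1-\eta)\delta_0+\eta p$ lies in $\mathcal P(s,\eta)$. Simulate a query to it by querying $\Lambda_p$ with probability $\eta$ and doing nothing otherwise. Abort rather than exceed $100\eta N$ real queries. By Markov's inequality this happens with probability at most $0.01$. Output $(\hat p-(1-\eta)\delta_0)/\eta$. ∎

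### 2.3 Lower bounds for sparse learning

To recover the logarithm in $U$, we need a sparse distribution that is comparable to $u$ in the order $\succeq$. Liu's restricted isometry theorem provides one.

**Lemma 11 ([18, Theorem 2.1], with isometry constant $1/2$).** *There is an integer constant $C_0$ such that the following holds for $m=C_0Mn^6$. If $x_1,\dots,x_m$ are independent and uniform in $G$, then with probability at least $0.99$, every $X\in\mathbb C^{d\times d}$ of rank at most $K$ satisfies*
$$\tfrac14\|X\|_F^2\le\frac dm\sum_{i=1}^m|\operatorname{tr}(P_{x_i}X)|^2\le\tfrac94\|X\|_F^2.$$

By Parseval's identity, the empirical distribution $q$ of these points then satisfies $3u\succeq q\succeq u/4$. Let $\alpha=\varepsilon/\eta$ and $L=\ln(eD/s)\le3n$. In view of (5), only the second term of $U$ remains to be matched.

**The case $s\ge2m$.** Fix such a $q$. By Lemma 7, $q\succeq\delta_x/(4M)$ for *every* $x\in G$. Apply Lemma 9 with $\kappa=1/(4M)$, $t=\lfloor s/2\rfloor$ and $b=\lfloor D/t\rfloor$. Each $p_z$ has at most $m+t\le s$ atoms. Also $b\ge\max\{2,D/s\}$, so $\ln b=\Omega(L)$. By (3), the lemma gives the bound $\Omega\big(sL/(\alpha\ln(1+\alpha M/s))\big)$. Lemma 10 turns this into the second term of $U$.

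**The case $s\le M/n^2$.** If $\alpha\le1/n$, then (3) gives $\ln(1+\alpha M/s)\ge\alpha n\ln2$. So $U=O(\eta s/\varepsilon^2)$, and (5) suffices.

Assume now that $\alpha>1/n$. Then $n>40$ and $\alpha M/s\ge\sqrt{M/s}$. Put $R=3m/s$. Since $R\le3C_0(M/s)^4$, we have
$$\ln R=O(\ln(1+\alpha M/s)).\tag{6}$$
Suppose that $N$ queries learn $\mathcal P(s,\eta)$, which contains $\mathcal P(s,20\varepsilon)$. By Lemma 10, some protocol with $N'\le2000\varepsilon N$ queries learns $\mathcal P(s,1)$ to error $1/20$ with probability $0.89$.

Let $v$ be the empirical distribution of $x_1,\dots,x_s$. With probability at least $0.99$ we have $v\preceq(m/s)q\preceq Ru$. In that event, $u$ is a mixture of $v$, with weight $1/R$, and an admissible function. By Lemma 6, every record is then at most $R^{N'}$ times as likely under $v$ as under $u$. The law of the record under $u$ does not depend on $v$. Therefore
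$$0.88\le R^{N'}\max_{\hat p}\ \Pr_v\big(d_{\rm TV}(\hat p,v)\le1/20\big).$$

Fix $\hat p$, and fix one possible value $v_0$ of $v$ within $1/20$ of it. If there is none, the probability is zero. Any other such $v$ is within $1/10$ of $v_0$, so at least $0.9s$ of the points $x_1,\dots,x_s$ lie in $\operatorname{supp}(v_0)$. As $D/s>1600$, this has probability at most
$$2^s(s/D)^{0.9s}\le(s/D)^{0.8s}.$$
Hence $N'\ln R=\Omega(sL)$. By (6), $N$ is at least a constant times the second term of $U$. This proves Theorem 2, with $C=2C_0$. ∎

## 3 Testing under ancilla constraints

We now prove Theorem 3, whose rate equals $D/(\sqrt M\varepsilon^2)$. Section 3.1 gives the tester, and Section 3.2 combines Lemma 8 with a chain rule.

### 3.1 Upper bound for testing

Write $\lambda=\lambda_p$, and let $p^W$ be the law of $y+W$. Parseval's identity gives
$$M\|p^W-u^W\|_2^2=\sum_{a\in W^\perp\setminus\{0\}}\lambda(a)^2,\qquad\sum_{a\ne0}\lambda(a)^2=D\|p-u\|_2^2\ge4\,d_{\rm TV}(p,u)^2.\tag{7}$$
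For $a\in W^\perp$, the coset determines $(-1)^{[a,y]}$, whose mean is $\lambda(a)$. We use the following second-moment bound, proved in Appendix B.

**Lemma 12.** *For $a\ne0$ let $c_a\in[0,1]$, and put $\bar c=\pi\sum_ac_a$. For uniformly random $W$, the inequality $\sum_{a\in W^\perp\setminus\{0\}}c_a\ge\bar c/2$ holds with probability at least $\min\{\bar c,1\}/16$.*

We also use the collision tester [10]. For $0<\zeta\le1$, it distinguishes $p^W=u^W$ from $M\|p^W-u^W\|_2^2\ge\zeta$ using $O(\sqrt M/\zeta)$ samples, with any fixed error probability.

**The scheme.** Let $\zeta=\pi\varepsilon^2$ and $J=\lceil\log_2(1/\pi)\rceil\le n+1$. Accept unless one of the following steps rejects.

1. For each of $100$ independent choices of $W$, run the collision tester with error probability $10^{-4}$.
2. For each $j=0,\dots,J$, draw $100\cdot2^j(J+1)$ independent choices of $W$. For each, use $O(n/(2^j\zeta))$ queries to estimate every $\lambda(a)$ with $a\in W^\perp\setminus\{0\}$ to within $\frac13\sqrt{2^j\zeta}$. Reject if some estimate exceeds $\frac12\sqrt{2^j\zeta}$ in absolute value.

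Step 2 makes $2^{O(n)}$ estimates. By Hoeffding's inequality, all are accurate with probability at least $0.99$. Since $\sqrt M\ge2^{n/2}$, the total number of queries is
$$O\big((\sqrt M+n^3)/\zeta\big)=O\big(D/(\sqrt M\varepsilon^2)\big).$$
If $p=u$, the scheme accepts with probability at least $0.98$. If $d_{\rm TV}(p,u)\ge\varepsilon$, then by (7) one of two cases holds.

*The terms with $\lambda(a)^2\le\zeta$ sum to at least $2\varepsilon^2$.* Apply Lemma 12 with $c_a=\lambda(a)^2/\zeta$ on these terms and $c_a=0$ elsewhere. Then $\bar c\ge2$. So each $W$ in Step 1 has $M\|p^W-u^W\|_2^2\ge\zeta$ with probability at least $1/16$.

*The terms with $\lambda(a)^2>\zeta$ sum to at least $2\varepsilon^2$.* Let $A_j=\{a\ne0:\lambda(a)^2\ge2^j\zeta\}$. If $A_J\neq\emptyset$, then $2^J\pi|A_J|\ge1$. Otherwise $2\varepsilon^2\le\sum_{j<J}2^{j+1}\zeta|A_j|$. Either way, some $j\le J$ has $\pi|A_j|\ge2^{-j}/(J+1)$. By Lemma 12, $W^\perp$ meets this $A_j$ with probability at least $2^{-j}/(16(J+1))$.

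In both cases a suitable $W$ is drawn with probability at least $1-e^{-6}$. The scheme therefore rejects with probability at least $0.9$. ∎

### 3.2 Lower bound for testing

We use Paninski's family [20]. Split $G$ into pairs $\{x_i,x_i'\}$, and let $\theta=2\varepsilon$. For uniform $z\in\{\pm1\}^{D/2}$, put
$$p_z(x_i)=\frac{1+\theta z_i}{D},\qquad p_z(x_i')=\frac{1-\theta z_i}{D}.$$
Then $d_{\rm TV}(p_z,u)=\varepsilon$.

Consider the moment just before query $j+1$. Let $\rho_z$ and $\rho_0$ be the states of the record and registers under $p_z$ and $u$. Let $\bar\rho=\mathbb E_z\rho_z$, and let $\bar\rho'=\mathbb E_z\Lambda_{p_z}(\rho_z)$ be the average state after the query. Identity maps on the other registers are implicit. Write $S(\cdot\|\cdot)$ for quantum relative entropy. The entropies below are finite because $p_z\le2u$.

**Lemma 13.** $\ S(\bar\rho'\|\Lambda_u\rho_0)\le S(\bar\rho\|\rho_0)+16\,\theta^4jM/D^2.$

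Instruments do not increase relative entropy. Summing over $j<N$, the KL divergence between the final records is at most $8\theta^4N^2M/D^2$. A valid tester makes their total variation distance at least $0.8$. Pinsker's inequality then gives $N\ge D/(10\sqrt M\varepsilon^2)$, as required.

*Proof of Lemma 13.* The map $\Lambda_u$ replaces the system by $I/d$. Hence the logarithm of any output of $\Lambda_u$ acts trivially on the system. Since $\Lambda_u\bar\rho'=\Lambda_u\bar\rho$, it follows that
$$S(\bar\rho'\|\Lambda_u\rho_0)=S(\bar\rho'\|\Lambda_u\bar\rho)+S(\Lambda_u\bar\rho\|\Lambda_u\rho_0).$$
The last term is at most $S(\bar\rho\|\rho_0)$.

Define the states $\omega_x=\mathbb E_z[Dp_z(x)\rho_z]$. Then $\bar\rho'=\frac1D\sum_xP_x\omega_xP_x$, and joint convexity gives
$$S(\bar\rho'\|\Lambda_u\bar\rho)\le\frac1D\sum_xS(\omega_x\|\bar\rho).$$
Fix $x\in\{x_i,x_i'\}$, and let $\rho_\pm=\mathbb E[\rho_z\mid z_i=\pm1]$. Then $\omega_x=\bar\rho\pm\frac\theta2(\rho_+-\rho_-)$.

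For fixed values of the other coordinates, the two choices of $z_i$ fit Lemma 8 with $\gamma=2\theta/D$ and $g\ge u/2$. By Lemma 7 we may take $w=1/(4M)$. The weights $\mu,\mu'$ do not depend on the other coordinates, so we can average the states of Lemma 6 over them. This gives
$$\rho_\pm=\sum_c\nu_\pm(c)\,\sigma_c,\qquad\nu_+=\mu^{\otimes j},\quad\nu_-=\mu'^{\otimes j},$$
for some states $\sigma_c$. By data processing and $\mathrm{KL}\le\chi^2$,
$$S(\omega_x\|\bar\rho)\le\theta^2\sum_c\frac{(\nu_+-\nu_-)^2}{2(\nu_++\nu_-)}\le\theta^2\sum_c(\sqrt{\nu_+}-\sqrt{\nu_-})^2\le\theta^2\,\mathrm{KL}(\nu_+\|\nu_-).$$
The right side is at most $\theta^2j\gamma^2/w=16\theta^4jM/D^2$. ∎

## 4 Eigenvalue estimation under ancilla constraints

We prove Theorem 4, whose rate equals $D/(M\varepsilon^2)$.

### 4.1 Upper bound for eigenvalues

Use the measurements of Algorithm 1. Set $\hat\lambda(0)=1$, and for $a\ne0$ let
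$$\hat\lambda(a)=\frac1{N\pi}\sum_{i=1}^N\mathbf 1\{a\in W_i^\perp\}\,(-1)^{[a,y_i]}.$$
This estimator is unbiased, with variance at most $1/(N\pi)$. By Chebyshev's inequality and (2), $N=\lceil20D/(M\varepsilon^2)\rceil$ queries suffice. ∎

### 4.2 Lower bound for eigenvalues

Let $\theta=3\varepsilon$. For $a\ne0$ put $p_a(x)=(1+\theta(-1)^{[a,x]})/D$. The corresponding channel is self-adjoint and is given by
$$\Lambda_{p_a}(X)=\operatorname{tr}(X)\,I/d+\theta\operatorname{tr}(P_aX)\,P_a/d.$$
The event $F_a=\{|\hat\lambda(a)|\le\varepsilon\}$ has probability at least $0.9$ under $u$ and at most $0.1$ under $p_a$.

Let $\operatorname{tr}_1$ denote the partial trace over the system. For $\sigma\ge0$ on $\mathbb C^d\otimes\mathbb C^K$, define
$$\sigma_a=\operatorname{tr}_1((P_a\otimes I)\sigma),\qquad\mathcal I_a(\sigma)=\operatorname{tr}(\sigma_a\sigma_0^{-1}\sigma_a),$$
where $\sigma_0=\operatorname{tr}_1\sigma$ is inverted on its support. The next lemma is proved in Appendix C.

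**Lemma 14.** *For $\sigma\ge0$ we have $\sum_a\mathcal I_a(\sigma)\le M\operatorname{tr}\sigma$. Moreover, let $a\neq0$, $\theta\le1/2$ and $Y\ge I$, and put $Y'=(\Lambda_{p_a}\otimes\mathrm{id})(Y)$. Then*
$$\operatorname{tr}(\sigma Y'^{-1})\le\operatorname{tr}\big((\Lambda_u\otimes\mathrm{id})(\sigma)\,Y^{-1}\big)+\frac{\theta^2}{3}\,\mathcal I_a(\sigma).$$

Fix $a\neq0$. At any moment and for any record $h$, let $Y(h)-I$ be the effect operator of $F_a$ when the rest of the protocol is run on $\Lambda_{p_a}$. Thus $I\le Y(h)\le2I$. Let $\sigma(h)$ be the unnormalized state of the registers at that moment *under $u$*. It does not depend on $a$. Following [21], we track the potential
$$\Phi=\sum_h\operatorname{tr}\big(\sigma(h)\,Y(h)^{-1}\big).$$
At the start, Jensen's inequality gives $\Phi\ge1/(1+\Pr_{p_a}(F_a))\ge1/1.1$. At the end, $\Phi=1-\frac12\Pr_u(F_a)\le0.55$. So $\Phi$ falls by more than $1/3$.

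The adjoint of an instrument is a unital positive map $\Psi$, and Choi's inequality [8] states that $\Psi(Y)^{-1}\le\Psi(Y^{-1})$ for $Y>0$. Hence instruments do not decrease $\Phi$. By Lemma 14, a query decreases it by at most $\frac{\theta^2}3\sum_h\mathcal I_a(\sigma(h))$. Summing over the queries and averaging over $a\ne0$ gives
$$\frac13\le\frac{\theta^2}{3}\cdot\frac{NM}{D-1}.$$
Therefore $N\ge(D-1)/(9M\varepsilon^2)$. ∎

## Appendix A. Proof of Lemma 5

Fix $x\ne0$ and write $\xi=\xi_1(x)$. The variables $y_1$ and $W_1$ are independent, and $\xi=0$ when $y_1=0$. So (2) gives
$$\mathbb E\xi=(1-\beta)p(x),\qquad\mathbb E\xi^2\le p(x)+2\eta/M,\qquad\Pr(\xi=-1)\le\eta/M.$$
Step 4 ensures that $d_{\rm TV}(\hat p,p)\le\sum_{x\ne0}|\hat p(x)-p(x)|$. Let $T=\operatorname{supp}(p)\setminus\{0\}$ and $\tilde p(x)=\bar\xi(x)/(1-\beta)$. Note that $\beta\le1/2$.

**On the support.** If $x\in T$ is discarded in Step 3, then $\tilde p(x)<2\tau$. So in all cases $|\hat p(x)-p(x)|\le|\tilde p(x)-p(x)|+2\tau$. By Cauchy–Schwarz,
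$$\mathbb E\sum_{x\in T}|\hat p(x)-p(x)|\le2\sqrt{\frac{s(\eta+2s\eta/M)}{N}}+2\tau s.$$

**Off the support.** Let $x\notin T$ and $v=2\eta/M$. Now $\xi$ has mean zero, so it takes the values $1$ and $-1$ with equal probability, at most $v/2$ each. Hence, for $\theta>0$,
$$\mathbb Ee^{\theta\xi}\le1+\tfrac v2(e^\theta+e^{-\theta}-2)\le\exp\big(v(e^\theta-1-\theta)\big).$$
Take $\theta=\ln(1+\tau/v)$. By hypothesis, $N\tau\theta\ge2\ln(eD/s)\ge1$. It follows that $y\le\tau e^{N\theta(y-\tau)}$ for all $y\ge\tau$. Therefore
$$\mathbb E\big[\bar\xi(x)\,\mathbf 1\{\bar\xi(x)\ge\tau\}\big]\le\tau\exp\big(-N((v+\tau)\theta-\tau)\big)\le\tau e^{-N\tau\theta/2}\le\frac{\tau s}{D}.$$
The middle step uses $\ln(1+y)\ge2y/(2+y)$. So the points outside $T$ contribute at most $2\tau s$ in expectation. Adding the two parts proves the lemma. ∎

## Appendix B. Proof of Lemma 12

Fix $a\ne0$. By Witt's theorem, the stabilizer of $a$ in the symplectic group is transitive on each of the sets
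$$\{b:[a,b]=1\}\qquad\text{and}\qquad\{b\notin\{0,a\}:[a,b]=0\}.$$
Their sizes are $D/2$ and $D/2-2$. So each is empty or has at least $D/3$ elements.

Given $a\in W^\perp$, exactly $M-2$ other nonzero points lie in $W^\perp$. Hence, for $b\notin\{0,a\}$,
$$\Pr(b\in W^\perp\mid a\in W^\perp)\le3(M-2)/D\le3\pi.$$
The sum in the lemma therefore has mean $\bar c$ and second moment at most $\bar c+3\bar c^2$. By the Paley–Zygmund inequality, it is at least $\bar c/2$ with probability at least
$$\frac{\bar c}{4(1+3\bar c)}\ge\frac{\min\{\bar c,1\}}{16}.\qquad∎$$

## Appendix C. Proof of Lemma 14

Since $\sigma=\frac1d\sum_aP_a\otimes\sigma_a$ and $\sigma^2\le(\operatorname{tr}\sigma)\,\sigma$, we have
$$\sum_a\mathcal I_a(\sigma)=d\operatorname{tr}\big(\sigma^2(I\otimes\sigma_0^{-1})\big)\le d\operatorname{tr}(\sigma)\operatorname{rank}(\sigma_0)\le M\operatorname{tr}\sigma.$$

For the second claim, let $A=\frac1d\operatorname{tr}_1Y\ge I$ and $B=\frac1d\operatorname{tr}_1((P_a\otimes I)Y)$. Then $Y'=I\otimes A+\theta P_a\otimes B$.

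Each of the maps $Y\mapsto A\pm B$ is a normalized partial trace over an eigenspace of $P_a$, so it is unital and positive. In particular $A\pm B>0$, and $H=A^{-1/2}BA^{-1/2}$ has norm less than one. Choi's inequality for these two maps gives
$$\tfrac1d\operatorname{tr}_1(Y^{-1})\ge\tfrac12\big((A+B)^{-1}+(A-B)^{-1}\big)=A^{-1/2}(I-H^2)^{-1}A^{-1/2}.$$
Put $\Gamma=A^{-1/2}H(I-\theta^2H^2)^{-1}A^{-1/2}$. Because $P_a^2=I$,
$$Y'^{-1}=I\otimes A^{-1/2}(I-\theta^2H^2)^{-1}A^{-1/2}-\theta P_a\otimes\Gamma.$$
For real $t$ with $|t|<1$,
$$\frac1{1-t^2}-\frac1{1-\theta^2t^2}\ge(1-\theta^2)\frac{t^2}{(1-\theta^2t^2)^2}.$$
Moreover, $A^{-1}\le I$ implies $\Gamma^2\le A^{-1/2}H^2(I-\theta^2H^2)^{-2}A^{-1/2}$. Combining these facts,
$$\operatorname{tr}(\sigma Y'^{-1})-\operatorname{tr}\big((\Lambda_u\otimes\mathrm{id})(\sigma)Y^{-1}\big)\le-\theta\operatorname{tr}(\sigma_a\Gamma)-(1-\theta^2)\operatorname{tr}(\sigma_0\Gamma^2).$$
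Since $-\sigma_0\le\sigma_a\le\sigma_0$, the support of $\sigma_a$ lies in that of $\sigma_0$. Cauchy–Schwarz then gives $\operatorname{tr}(\sigma_a\Gamma)^2\le\mathcal I_a(\sigma)\operatorname{tr}(\sigma_0\Gamma^2)$. Completing the square bounds the right side above by
$$\frac{\theta^2\,\mathcal I_a(\sigma)}{4(1-\theta^2)}\le\frac{\theta^2}{3}\,\mathcal I_a(\sigma).\qquad∎$$
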